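# Wilson Towers on Hyperbolic Three-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** On thermal AdS$_3$, the Wilson spool of a free scalar exponentiates to a Wilson tower, with one single-winding loop for each multi-trace primary. We extend this to fields of any spin on every smooth convex cocompact hyperbolic three-manifold, including higher-genus handlebodies, wormholes and closed manifolds. The windings around all closed geodesics are replaced by Wilson networks on one finite graph. Each edge is traversed once and carries a multi-trace primary, and the junctions are weighted by generalized free OPE coefficients. The identity holds wherever the spool converges absolutely. In general the graph carries several copies of the field, some of them ghosts, and we prove that ghosts can be avoided exactly when the manifold is a handlebody. On a handlebody cut along round circles, the tower is the conformal block expansion of the generalized free field. For a scalar, this expansion converges if and only if its dimension exceeds the Hausdorff dimension of the limit set.

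## 1 Introduction and Summary

The natural observables of three-dimensional gravity in Chern–Simons variables are Wilson lines and networks. Gayari and Krishnan [1] proposed that a propagating bulk field enters this language as a *Wilson tower*, the collection of lines labelled by its multi-trace primaries. They showed that the one-loop partition function of a scalar on the solid torus is

$$
Z=\exp\Big(\sum_{n\ge1}\frac{\chi(\gamma^n)}{n}\Big)=\sum_{P}W_P(\gamma). \tag{1.1}
$$

Here $\gamma$ is the non-contractible cycle, $\chi$ is the one-particle character, and $W_P$ is the single-winding loop in the representation of the multi-trace primary $P$. The exponent is the Wilson spool [2]. Equation (1.1) has since been extended to thermal AdS$_{d+1}$ [3], which again has one primitive cycle.

The spool is known much more generally [4, 5]. Let $M=\mathbb H^3/\Gamma$, with $\Gamma\subset PSL(2,\mathbb C)$ non-trivial, torsion-free and convex cocompact. Closed manifolds are included. For a field with seed primary $\mathcal O$ of dimension $\Delta$ and spin $s$,

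$$
\log Z_M=\frac{\epsilon}{2}\sum_{[\gamma]\neq1}\frac{\chi(\gamma)}{n_\gamma},\qquad \epsilon=(-1)^{2s}. \tag{1.2}
$$

The sum runs over conjugacy classes, and $\gamma$ is the $n_\gamma$-th power of a primitive element. It converges absolutely precisely when $\Delta>\delta$, where $\delta$ is the Hausdorff dimension of the limit set $\Lambda$.

One could apply (1.1) to each primitive geodesic separately. This gives a link with infinitely many components, which wind around the handles of $M$ arbitrarily often. No OPE coefficient appears in it. The proposal of [1] calls instead for a finite network with CFT data on its edges and junctions. We establish three results.

**I. Every such manifold has a Wilson tower.** There is a finite graph $G$ in $M$, of valence at most three, with an integer multiplicity on each component, such that for every seed with $\Delta>\delta$

$$
Z_M=\sum_{\mathbf N}\ \sum_{\mathbf P\in\mathbf N}\Big(\prod_{v}C_v(\mathbf P)\Big)\,W_G(\mathbf P). \tag{1.3}
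$$

Here $\mathbf N$ assigns a particle number to each edge, and $\mathbf P$ assigns a multi-trace primary with that particle number. $W_G$ is the Wilson network and the $C_v$ are generalized free OPE coefficients, subject to a particle-number selection rule. The inner and outer sums each converge absolutely. The multiplicity is the number of copies of $\mathcal O$ from which the primaries are built, with wrong-statistics (ghost) copies counted negatively.

**II. Ghosts detect the topology.** Among the networks defined in Section 2.3, one that reproduces (1.2) loop by loop without ghosts exists if and only if $M$ is a handlebody.

**III. On handlebodies the convergence threshold is sharp.** If the boundary of a handlebody is cut into holed spheres along round circles, the tower on the dual graph is the global conformal block expansion of one generalized free field. It equals $Z_M$ for $\Delta>\delta$, and for a scalar it diverges for $\Delta\le\delta$. For a decomposition into pairs of pants, it converges absolutely, in any order, for all fields with spin and all scalars with $\Delta\ge1$.

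Several ingredients come from earlier work. Wilson networks were identified with global blocks in [6], and Gaussian generating functions for spin networks appear in [7]. Chen and Wu [8] obtained the handlebody determinants of gravitons and higher-spin gauge fields by organizing Wick contractions into closed loops. Section 2.4 uses the same mechanism, with convergence estimates added. Following [9], Dong, Maguire, Maloney and Maxfield [10] showed that a bulk scalar is unstable for $\Delta<\delta$, and bounded the threshold on the CFT side with a truncated multi-trace sum. Result III gives the exact threshold of the full sum.

Counting closed orbits by inclusion–exclusion is an idea of Manning and Bowen [11]. It underlies the expression of Selberg zeta functions as ratios of Fredholm determinants [12]. A real field needs a version of this count that respects reversal of orientation, and the junctions need a compatible system of round discs. We construct both directly from Cannon's coding [13].

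Section 2 defines the networks and sums them. Section 3 treats handlebodies and derives III. Section 4 treats general manifolds and derives I and II, using two geometric arguments given in Appendices A and B.

## 2 Wilson Towers on Graphs

We will compare two expansions of one Gaussian contraction:

1. **By primaries:** each edge carries an irreducible module, which gives Wilson networks.
2. **By strands:** each particle is followed until its path closes, which gives Wilson loops of the seed.

### 2.1 The Spool and Its Range of Convergence

The seed has weights $h,\bar h\ge0$, with $\Delta=h+\bar h>0$ and $s=h-\bar h\in\frac12\mathbb Z$. For half-integer $s$ we fix a spin structure, that is, a lift of $\Gamma$ to $SL(2,\mathbb C)$. If $\gamma$ has eigenvalues $q^{\pm1/2}$ with $|q|=e^{-\ell_\gamma}<1$, then

$$
\chi(\gamma)=\frac{q^h}{1-q}\,\frac{\bar q^{\bar h}}{1-\bar q}, \tag{2.1}
$$

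where a chiral factor is replaced by $1$ if its weight vanishes. We take (1.2) as the definition of $Z_M$. For massive bosons it is the one-loop partition function of [4, 5], for one helicity and without the local volume term.

If $\Gamma$ is not cyclic, the number of primitive classes with $\ell_\gamma\le L$ is asymptotic to $e^{\delta L}/\delta L$ [14]. The lengths are bounded away from zero, so $|\chi(\gamma)|$ is comparable to $e^{-\Delta\ell_\gamma}$. This gives the range $\Delta>\delta$. For cyclic $\Gamma$ the same statement holds with $\delta=0$.

### 2.2 From Discs to Multi-Trace Primaries

Represent a boundary point $z=u_1/u_2$ by a spinor $u$, and put $\omega(x)=|x|^{-2\Delta}(x/|x|)^{-2s}$. The seed obeys

$$
\mathcal O(\lambda u)=\omega(\lambda)\mathcal O(u),\qquad \langle\mathcal O(u)\mathcal O(w)\rangle=\omega(u_1w_2-u_2w_1), \tag{2.2}
$$

and $g\in SL(2,\mathbb C)$ acts by $\mathcal O(u)\mapsto\mathcal O(gu)$.

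Insertions in the unit disc $\mathbb D$ have the $SU(1,1)$-invariant inner product $\omega(u_2\bar w_2-u_1\bar w_1)$. Their closed span is the one-particle Hilbert space $\mathcal H_{\mathbb D}$. In the orthonormal basis of descendants,

$$
\mathcal O(z,1)=\sum_{n,\bar n}\sqrt{\frac{(2h)_n(2\bar h)_{\bar n}}{n!\,\bar n!}}\;z^n\bar z^{\bar n}\,|n,\bar n\rangle. \tag{2.3}
$$

A *frame* for an open round disc $B$ is a $g$ with $g\mathbb D=B$. It defines a Hilbert space $\mathcal H_B$, which is independent of the frame, and an energy $H=L_0+\bar L_0$ on it. We write $B^*$ for the complementary open disc, and $B\Subset B'$ if the closure of $B$ lies in $B'$. Three properties will be needed.

**(P1)** If $B\Subset B'$, the inclusion $\mathcal H_B\to\mathcal H_{B'}$ is a trace-class contraction. Indeed, in frames that make the discs concentric it is $r^H$, where $r<1$ is the ratio of the radii.

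**(P2)** The two-point function identifies $\mathcal H_{B^*}$ isometrically with the dual of $\mathcal H_B$. To see this, use frames $g$ and $gS$, where $S(u_1,u_2)=(iu_2,iu_1)$. The two-point function becomes $\omega(i)\,\omega(1-yz)$. By (2.3), this is the phase $\omega(i)$ times the identity matrix.

**(P3)** If $\gamma B\Subset B$, the action of $\gamma$ followed by inclusion has trace $\chi(\gamma)$ on $\mathcal H_B$. In a frame that puts the attracting fixed point at the origin, this operator is triangular in the basis (2.3), with diagonal entries $q^{h+n}\bar q^{\bar h+\bar n}$.

The $N$-particle space $\mathrm{Sym}^N\mathcal H_B$ (antisymmetrized for fermions) is an orthogonal sum of global modules, one for each multi-trace primary. Inclusions preserve this decomposition, since they are composed of $SU(1,1)$ transformations and dilatations.

We also allow an integer multiplicity $m$. For $m\ge0$ we take $m$ copies of $\mathcal O$. For $m<0$ we write $m=p-2p'$ with $p\in\{0,1\}$, and take $p$ ordinary copies and $2p'$ ghost copies. The ghosts have the opposite statistics and are paired by a symplectic form. All contractions follow the graded sign rule, so a closed strand acquires the factor $\epsilon m$.

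### 2.3 Tracks and Their Networks

A *track* is a graph $\tilde G$ with a free action of $\Gamma$ and finite quotient $G$, together with the following $\Gamma$-invariant data:

- Each half-edge $a$ has a disc $B_a$, and the other half $\bar a$ of the same edge has $B_{\bar a}=B_a^*$.
- Certain unordered pairs $\{a,b\}$ of half-edges at a vertex are *allowed turns*. For these, $B_a$ and $B_b$ have disjoint closures.

Any equivariant map $\tilde G\to\mathbb H^3$ places $G$ in $M$. The choice does not matter, because the connection is flat.

Attach the Fock space of $\mathcal H_{B_a}$ to each half-edge $a$. The *junction* $J_v$ is the sum of all Wick contractions between the legs of $v$ that use only allowed turns. It is conformally invariant by (2.2).

Now label each edge of $G$ by a primary $P_e$, with the dual primary at its other end. Contract the junctions by summing over descendants with the inverse of the pairing (P2), and call the result $\mathcal A(\mathbf P)$. Once a lift of each vertex is chosen, the two ends of an edge are compared by an element of $\Gamma$, the holonomy along that edge. It acts once, in the representation $P_e$. Thus $\mathcal A(\mathbf P)$ is a Wilson network.

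Two kinds of trivalent vertex will occur. If all three turns are allowed, $J_v$ is the generalized free three-point function. It equals $C_v=C_{P_1P_2P_3}$ times the standard conformal three-point structure. At a *switch*, only the turn $\{1,2\}$ is forbidden. The number of contractions between legs 1 and 2 is always $(N_1+N_2-N_3)/2$, so a switch has

$$
C_v=C_{P_1P_2P_3}\,\delta_{N_3,\,N_1+N_2}. \tag{2.4}
$$

A bivalent vertex with its turn allowed simply continues a line. On a track with only these vertices, $\mathcal A(\mathbf P)=\prod_vC_v\,W_G(\mathbf P)$, where $W_G$ is the network with unit-normalized junctions. Terms with a vanishing $C_v$ are omitted.

A *route* is a bi-infinite sequence $(a_i)$ of half-edges of $\tilde G$, up to a shift of the index, in which every $\{\bar a_i,a_{i+1}\}$ is an allowed turn. Along a route $B_{a_{i+1}}\Subset B_{a_i}$, so no half-edge is repeated. Define

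$$
\nu(\gamma)=\#\{\text{routes with }\gamma a_i=a_{i+n}\text{ for all }i\text{ and some }n>0\}. \tag{2.5}
$$

### 2.4 Summing the Tower: From Networks to Loops

Let $Z_{\mathbf N}=\sum_{\mathbf P\in\mathbf N}\mathcal A(\mathbf P)$. We first show that this sum converges. Fix frames related by $S$ on the two halves of each edge. On $\bigoplus_a\mathcal H_{B_a}$, summed over the half-edges of $G$, let $Q$ be the bilinear form given by the two-point function on allowed turns and by zero otherwise.

The two discs of an allowed turn keep disjoint closures when dilated in their frames by $1/r$, for some $r<1$. By (P1) and (P2), the two-point function between the dilated discs has norm at most one. Hence

$$
|Q(\psi,\psi')|\le r^{E+E'} \tag{2.6}
$$

for unit vectors of energies $E,E'$. It follows that $Q_\rho=Q(\rho^{-H}\cdot\,,\rho^{-H}\cdot)$ is Hilbert–Schmidt for $r<\rho\le1$, and is continuous in $\rho$ in that norm.

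Let $J_{v,\rho}$ be the junction built from $Q_\rho$. Its part $J^{\mathbf N}_{v,\rho}$ at fixed particle numbers is a finite sum of tensor products of blocks of $Q_\rho$, so it has finite norm. A component of $J_v$ on normalized states of total energy $E$ is then at most $\|J^{\mathbf N}_{v,\rho}\|\rho^E$. For $r<\rho<1$, the sum of absolute values over all primaries and descendants in $Z_{\mathbf N}$ is therefore at most

$$
\prod_v\|J^{\mathbf N}_{v,\rho}\|\ \prod_e\mathrm{Tr}_{\mathrm{Sym}^{N_e}}\,\rho^{2H}<\infty. \tag{2.7}
$$

We may thus impose a cutoff on the one-particle energy, compute in any basis, and remove the cutoff.

Give each edge a fugacity $t_e$. The product of the junctions is the Gaussian functional $e^{Q/2}$. The sum over all Fock states on the edges is the Gaussian vector $e^{\Pi/2}$, where $\Pi$ is $t_e$ times the inverse pairing on the edge $e$. Wick's theorem gives, as a power series in the $t_e$,

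$$
\sum_{\mathbf N}t^{\mathbf N}Z_{\mathbf N}=\exp\Big(\sum_{n\ge1}\frac1{2n}\,\mathrm{Str}\,(\Pi Q)^n\Big). \tag{2.8}
$$

By (P2), the non-zero blocks of $\Pi Q$ are fugacities times the inclusions $\mathcal H_{B_b}\to\mathcal H_{B_a}$ for allowed turns $\{\bar a,b\}$. The supertrace is therefore a sum over closed routes $c$ in $G$, of length $n$, with a marked starting point. The holonomy $\gamma_c$ maps the starting disc strictly inside itself, so (P3) gives

$$
\sum_{\mathbf N}t^{\mathbf N}Z_{\mathbf N}=\exp\Big(\frac{\epsilon m}{2}\sum_{c}\frac{t^{c}\,\chi(\gamma_c)}{|c|}\Big). \tag{2.9}
$$

Here $|c|$ is the length of $c$ and $t^c$ is the product of the fugacities along it.

Fix a representative $\gamma$ of a conjugacy class. The marked closed routes in this class correspond to pairs consisting of a route counted by $\nu(\gamma)$ and a half-edge on it, modulo the centralizer of $\gamma$. A route that $\gamma$ shifts by $n$ steps supplies $n$ such pairs modulo $\langle\gamma\rangle$, each of weight $1/n$. The centralizer acts freely and contains $\langle\gamma\rangle$ with index $n_\gamma$. The total weight of the class is thus $\nu(\gamma)/n_\gamma$.

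If $\nu$ is bounded and $\Delta>\delta$, the exponent in (2.9) converges absolutely at $t_e=1$. So does the power series of its exponential, and we obtain

$$
\sum_{\mathbf N}Z_{\mathbf N}=\exp\Big(\frac{\epsilon}{2}\sum_{[\gamma]\ne1}m\,\nu(\gamma)\,\frac{\chi(\gamma)}{n_\gamma}\Big),\qquad \sum_{\mathbf N}|Z_{\mathbf N}|<\infty. \tag{2.10}
$$

Towers on disjoint tracks multiply. We say that tracks $G_k$ with multiplicities $m_k$ reproduce the spool *loop by loop* if

$$
\sum_km_k\,\nu_k(\gamma)=1\qquad\text{for every }\gamma\ne1. \tag{2.11}
$$

Finding a Wilson tower is now reduced to solving (2.11), which does not involve the field.

## 3 Handlebodies: The Tower as a Conformal Block Expansion

### 3.1 Sewing Tracks

Suppose $M$ is a handlebody, cut into topological balls by disjoint totally geodesic discs whose boundary circles are also disjoint. Each boundary piece lifts to a sphere with at least two round holes. Let $G$ be the dual graph, let the $B_a$ be the holes, and allow all turns between distinct half-edges. We call this a *sewing track*. Every classical Schottky group has one, with a single vertex.

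Here $\tilde G$ is a tree and the routes are its oriented geodesics. Each $\gamma\ne1$ has exactly one axis in the tree, so $\nu(\gamma)=1$. Equation (2.10) with $m=1$ gives $\sum_{\mathbf N}Z_{\mathbf N}=Z_M$ for $\Delta>\delta$. When the pieces are pairs of pants, $W_G$ is the global conformal block, and

$$
Z_M=\sum_{\mathbf N}\sum_{\mathbf P\in\mathbf N}\ \prod_{v}C_{P_{v,1}P_{v,2}P_{v,3}}\ W_G(\mathbf P). \tag{3.1}
$$

For the solid torus, $G$ is a circle and we recover (1.1).

### 3.2 Genus Two at Low Particle Number

Take a scalar on the theta graph, and let $\gamma_{ij}$ go out along edge $i$ and return along edge $j$. The sectors $(N,N,0)$ give the fixed-$N$ characters of [1]. The first sector with a non-trivial junction is $(2,1,1)$, where (2.9) reads

$$
\sum_{P\ \text{double-trace}}C_{P\mathcal O\mathcal O}^2\,W_G(P,\mathcal O,\mathcal O)=\chi(\gamma_{12})\chi(\gamma_{13})+\chi(\gamma_{12}\gamma_{13}). \tag{3.2}
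$$

The primitive geodesic $\gamma_{12}\gamma_{13}$, which crosses edge 1 twice, thus arises from double-trace lines that cross it once.

As a check on the weights, consider $(2,2,2)$ in the limit of small holes. The leading network has $\mathcal O^2/\sqrt2$ on each edge, with $C^2=8$. In (2.9), three loops of length two contribute $1$. A loop of length four together with one of length two contributes $3$. The $48$ marked loops of length six contribute $48/12=4$. The total is $8$, as required.

### 3.3 Convergence and the Hausdorff Dimension

For a scalar, $\chi(\gamma)>0$, so every coefficient in (2.9) is non-negative. By monotone convergence, $\sum_{\mathbf N}Z_{\mathbf N}$ equals the exponential of the spool even when both are infinite. Therefore

$$
\sum_{\mathbf N}Z_{\mathbf N}<\infty\quad\Longleftrightarrow\quad\Delta>\delta. \tag{3.3}
$$

We next ask when the grouping by particle number can be dropped. Let $Q_v$ be the block of $Q$ at $v$. Bringing it to normal form reduces the norm of $J_v$ on the whole Fock space to a product over one-mode or two-mode states:

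$$
\|J_v\|^2=\begin{cases}\det(1-Q_v^\dagger Q_v)^{-1/2}&\text{for bosons with }\|Q_v\|<1,\\ \infty&\text{for bosons with }\|Q_v\|\ge1,\\ \det(1+Q_v^\dagger Q_v)^{1/2}&\text{for fermions.}\end{cases} \tag{3.4}
$$

If every $\|J_v\|$ is finite, then by continuity every $\|J_{v,\rho}\|$ is finite for some $\rho<1$. The Fock-space trace of $\rho^{2H}$ is finite, so (2.7) is summable over $\mathbf N$. The whole tower then converges absolutely. This settles the case of fermions.

For bosons, let $\Gamma_v$ be the group of even words in the reflections in the circles at $v$, and let $\delta_v$ be the dimension of its limit set. It is a Schottky group, and it has a sewing track with two vertices, $v$ and its mirror image. By (2.2), the components of the mirror junction in the mirror frames are the complex conjugates of those of $J_v$. By (P2), each edge contracts them with a phase times the identity. Hence on this doubled track

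$$
|Z_{\mathbf N}|=\|J_v^{\mathbf N}\|^2. \tag{3.5}
$$

Applying (2.10) to $\Gamma_v$ shows that $\|J_v\|$ is finite for $\Delta>\delta_v$. The original tower therefore converges absolutely for $\Delta>\max_v\delta_v$.

Three disjoint circles have a common orthogonal circle: make two of them concentric and take the line through the centres. For a pair of pants, $\Gamma_v$ is thus a finitely generated Fuchsian group of the second kind, and such groups have $\delta_v<1$ [15]. So (3.1) converges absolutely for every boson with $\Delta\ge1$. This includes all bosons with spin, since $\Delta\ge|s|$. Result III follows.

For a scalar on a doubled track, the argument for (3.5) shows that each $\mathcal A(\mathbf P)$ is non-negative in a real orthonormal basis of primaries. The threshold is then $\delta$ for every order of summation. The genus-two Rényi surfaces of [9, 10] are of this type. At cross-ratio $1/2$, the CFT estimate of [10] bounded the threshold below by $0.189121\ldots$, while their bulk computation gave $\delta=0.189124\ldots$. The full multi-trace sum closes this gap exactly.

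### 3.4 Boundary Graviton Dressing

Cho, Collier and Yin [16] showed that in the plumbing frame, as $c\to\infty$ at fixed weights, a Virasoro block becomes the global block times the vacuum block. The limiting vacuum block is $\prod_{[\gamma_0]}\prod_{n\ge2}(1-q_{\gamma_0}^n)^{-1/2}$, with $[\gamma_0]$ running over primitive classes. This is $Z_M$ for the seed $(2,0)$.

Multiplying (3.1) for a seed with $h,\bar h>0$ by the towers of $(2,0)$ and $(0,2)$ therefore turns every network into a paired large-$c$ Virasoro block. This extends the character dressing of [1] to all genera.

## 4 Beyond Handlebodies: Switches and Ghosts

When $\Gamma$ has relations, different paths represent the same loop, and (2.11) is no longer automatic. We solve it by first overcounting in a controlled way.

We use standard facts about hyperbolic groups [17]. The group $\Gamma$ is word-hyperbolic with boundary $\Lambda$, and its orbits are quasi-isometrically embedded in $\mathbb H^3$. Uniform quasi-geodesics with the same endpoints stay within bounded distance of each other. Their endpoints vary continuously under convergence on bounded sets.

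### 4.1 Lines and Bundles

Fix a finite symmetric generating set, with word metric $d$. Cannon's theorem [13, 17] provides a finite directed graph with arrows labelled by generators, and a base vertex from which all vertices can be reached. Reading labels is a bijection from paths starting at the base vertex to $\Gamma$, and a path of $n$ arrows gives an element of length $n$.

Add a disjoint copy of this graph, with arrows reversed and labels inverted. Let $X$ have vertices $(g,\alpha)$, with $g\in\Gamma$ and $\alpha$ a vertex of either copy. Draw an arrow $(g,\alpha)\to(gg_0,\alpha')$ for each arrow $\alpha\to\alpha'$ labelled $g_0$. Distances in $X$ are measured between the $\Gamma$-components.

The group $\Gamma$ acts freely on $X$. Exchanging the two copies defines a *reversal* that commutes with this action. Directed paths in $X$ are geodesic, and there is at most one between two given vertices. Both facts follow by prefixing a path from the base vertex.

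A *line* is a bi-infinite directed path. It runs from a point $\xi\in\Lambda$ to a point $\eta\ne\xi$. Lines with the same endpoints lie within a fixed distance $\kappa$ of each other. Let $K$ be the square of the number of vertices in a ball of radius $\kappa$.

*Each pair $\xi\neq\eta$ is joined by at least one line and at most $K$ lines.* For existence, join group elements tending to $\xi$ and $\eta$ by directed paths. These all meet a fixed ball, so a subsequence converges to a line. For the bound, take finitely many distinct lines from $\xi$ to $\eta$. They all cross a $\kappa$-ball far in the past and another far in the future. If the balls are far enough out, the segments between them are distinct. Each segment is determined by its two ends, so there are at most $K$.

A *bundle* is a non-empty union of lines with common endpoints, regarded as a subgraph of $X$. By uniqueness of paths, two lines intersect in an interval or not at all. A line contained in a bundle must therefore follow one of the constituent lines in the far past, and one in the far future. So it has the same endpoints as they do.

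### 4.2 Counting Each Loop Once

A *$k$-chain* is a sequence of bundles $Y_1\subseteq\dots\subseteq Y_k$, with repetitions allowed. Let $\nu_k(\gamma)$ count the $k$-chains of $\gamma$-invariant bundles that run from the repelling to the attracting fixed point of $\gamma$. It is at most $2^{Kk}$.

Let $b_j$ be the number of strictly increasing sequences of $j$ such bundles. A bundle is determined by the lines it contains, so $b_j=0$ for $j>K$. Distributing the repetitions gives

$$
\nu_k(\gamma)=\sum_{j=1}^Kb_j\binom{k-1}{j-1}. \tag{4.1}
$$

This is a polynomial in $k$ of degree less than $K$. Its value at $k=0$ is $\sum_j(-1)^{j-1}b_j$.

The union of all lines between the two fixed points is a largest invariant bundle. Adding or removing it pairs off the strictly increasing sequences with opposite signs. Only the sequence consisting of that bundle alone is left unpaired, so the value at $k=0$ is $1$. The $K$-th finite difference of the polynomial vanishes, which gives

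$$
\sum_{k=1}^K(-1)^{k-1}\binom Kk\,\nu_k(\gamma)=1\qquad\text{for every }\gamma\ne1. \tag{4.2}
$$

For example, suppose there are two disjoint lines and $\gamma$ exchanges them. Then $\nu_k(\gamma)=1$ and $\nu_k(\gamma^2)=2k+1$. In both cases $2\nu_1-\nu_2=1$.

### 4.3 Assembling the Tower

Appendix A constructs, for each $k$, a track $G_k$ whose routes correspond to the $k$-chains and whose count (2.5) is $\nu_k$. Its vertices are switches or bivalent. Take

$$
G=\bigsqcup_{k=1}^KG_k,\qquad m_k=(-1)^{k-1}\binom Kk. \tag{4.3}
$$

Equation (4.2) is then the condition (2.11). Multiplying the identities (2.10) for the $G_k$ gives (1.3), with junction weights (2.4). This proves Result I.

If $M$ is a handlebody, $\Gamma$ is free. We can then replace chains by the oriented geodesics of its Cayley tree. Appendix A turns these into a single track with $\nu=1$, so no ghosts are needed, even for non-classical Schottky groups. Conversely, suppose (2.11) holds with all $m_k\ge0$. The disjoint union of $m_k$ copies of each $G_k$ is a track with $\nu=1$, and Appendix B shows that $M$ is then a handlebody. This proves Result II.

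The field entered these two arguments only through (P1)–(P3) and the polynomial growth of the one-particle degeneracies. These hold for a scalar on $S^d$ with $\Delta>(d-2)/2$, with discs replaced by balls. The character is then $e^{-\Delta\ell_\gamma}/\det(1-e^{-\ell_\gamma}R_\gamma)$, where $R_\gamma\in SO(d)$ is the rotation about the axis. Results I and II therefore hold for such scalars on orientable convex cocompact manifolds $\mathbb H^{d+1}/\Gamma$. Each junction then includes a sum over three-point structures, and "handlebody" is replaced by "$\Gamma$ is free".

### 4.4 Towers at Finite Central Charge?

Our results concern free fields on a fixed background. At finite $c$ the multi-trace weights shift and the networks become sensitive to braiding. An all-orders formula for the spool on the solid torus is conjectured in [18], and we have not attempted its analogue here. We also make no claim that the graph (4.3) is economical. Result II says only that, away from handlebodies, no choice of tracks removes the ghosts altogether.

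## Appendix A: Construction of the Tracks

Throughout, "bounded" means bounded by a constant that does not depend on the chain. The lines in a bundle have no preferred common parametrization, so the first task is to find one by a local rule.

### A.1 Slicing a Bundle into Levels

Choose a line $\mathsf l$ in the bundle $Y$ and define $\theta(y)=\lim_{T\to\infty}[T-d(y,\mathsf l(T))]$. Then $\theta(\mathsf l(i))=i$. Every vertex of $Y$ is within $\kappa$ of $\mathsf l$, so

$$
|\theta(y)-\theta(y')|\le d(y,y')\le|\theta(y)-\theta(y')|+4\kappa. \tag{A.1}
$$

Suppose $y'$ is $n$ steps after $y$ on a directed path in $Y$. That path extends to a line, which passes within $\kappa$ of $\mathsf l(T)$. Hence

$$
\theta(y')-\theta(y)\ge n-2\kappa. \tag{A.2}
$$

For $x\in Y$, let $U_x$ be the ball of radius $\kappa$ about $x$. Say that $y\in Y$ *precedes* $x$ if a directed path in $Y$, possibly of length zero, leads from $y$ into $U_x$. Say that $y$ *follows* $x$ if one leads from $U_x$ to $y$. At least one of these holds, because every line of $Y$ meets $U_x$. By (A.2), the first implies $\theta(y)\le\theta(x)+3\kappa$ and the second implies $\theta(y)\ge\theta(x)-3\kappa$. Define

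$$
f_x(y)=\mathbf 1_{y\text{ precedes }x}-\mathbf 1_{y\text{ follows }x},\qquad \beta(x,x')=\sum_{y\in Y}\big[f_{x'}(y)-f_x(y)\big]. \tag{A.3}
$$

We have $f_x(y)=\mathrm{sgn}(\theta(x)-\theta(y))$ whenever $|\theta(x)-\theta(y)|>3\kappa$, so the sum is finite. The integer $\beta$ is additive, $\beta(x,x'')=\beta(x,x')+\beta(x',x'')$. It does not depend on $\mathsf l$, it is $\Gamma$-invariant, and it changes sign under reversal.

Each integer is attained by $\theta$ at least once and, by (A.1), a bounded number of times. So there is a constant $A$ with

$$
n-A\le\beta(x,x')\le A(n+1)\qquad\text{whenever }n=\theta(x')-\theta(x)\ge0. \tag{A.4}
$$

Call the classes of the relation $\beta=0$ the *levels* of $Y$. By (A.1) and (A.4), they have bounded diameter, and $\beta$ orders them into a sequence $(F_i)_{i\in\mathbb Z}$. The gaps in $\beta$ between consecutive levels are at least one. They are also bounded, since $\beta$ has bounded increments along $\mathsf l$. Differences of $\theta$ are therefore comparable to differences of $i$, up to bounded additive and multiplicative constants.

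The levels are local: *there is an $R\ge1$ such that the part of $Y$ within $R$ of $x$ determines the level of $x$ and the two adjacent levels.* Indeed, those levels lie at bounded distance from $x$. For $x'$ at bounded distance, (A.3) involves only nearby vertices and paths of bounded length.

### A.2 Chains Have Finite Memory

The levels of a chain $\mathbf Y$ are those of its largest bundle $Y=Y_k$. Its $i$-th *letter* consists of $F_i$ and the restrictions of $Y_1,\dots,Y_k$ to the $R$-neighbourhood of $F_i$. The sequence of letters determines the chain.

For all large $L$, chains can be spliced: *if $\mathbf Y$ and $\mathbf Y'$ have the same letters for $|i|\le L$, then some chain has the letters of $\mathbf Y$ for $i\le0$ and those of $\mathbf Y'$ for $i\ge0$.*

To prove this, fix $x\in F_0$. The two chains coincide within a distance $D$ of $x$, where $D\to\infty$ with $L$. Let $Y''_j$ be the union of the backward rays of $Y_j$ ending in $U_x$ and the forward rays of $Y'_j$ starting in $U_x$. These rays join into lines from the initial point of $\mathbf Y$ to the final point of $\mathbf Y'$. So $\mathbf Y''$ is a chain.

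The chains $\mathbf Y''$ and $\mathbf Y$ differ only on forward rays, at least $n=D-\kappa$ steps beyond $U_x$. Let $z$ be a vertex that far along such a ray, and let $y\in F_i$ with $i\le0$. There are two cases.

- If $y$ precedes $x$ in $Y$, it also does so in $Y''$. Applying (A.1) and (A.2) in whichever bundle contains $z$ gives $d(y,z)\ge n-6\kappa$.
- Otherwise $y$ follows $x$. Since $\beta(x,y)\le0$, (A.4) and (A.1) bound $d(x,y)$. Also $d(y,z)\ge n-\kappa-d(x,y)$.

For large $L$, the two chains therefore agree within $R$ of every $F_i$ with $i\le0$. By locality and induction from $F_0$, they have the same levels and letters for $i\le0$. The argument for $\mathbf Y'$ and $i\ge0$ is the mirror image.

Call a string of $2L+1$ consecutive letters of a chain a *state*. Call a string of $2L+2$ a *step*, from its first state to its last. There are finitely many of each modulo $\Gamma$. Every chain gives a bi-infinite path of states.

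Conversely, take any such path. Repeated splicing realizes each finite part of it by a chain. These chains agree on larger and larger balls, so they converge to nested non-empty subgraphs of $X$. In each subgraph every vertex has incoming and outgoing arrows, so it is a union of lines. These lines are limits of lines of the approximating chains, and so have common endpoints. The limit is thus a chain, and by locality it has the prescribed letters.

Chains therefore correspond bijectively to bi-infinite paths of states. The correspondence respects $\Gamma$ and the reversal $\sigma\mapsto\bar\sigma$ of states. An element $\gamma\ne1$ shifts a path forward exactly when it preserves the chain and the chain ends at its attracting fixed point.

For a free group, the same conclusion holds trivially for the oriented geodesics of the Cayley tree. Their levels and letters are single vertices. The next subsection applies to this case as well.

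### A.3 Discs and Switches

Fix $o\in\mathbb H^3$ and place the vertex $(g,\alpha)$ at $go$. A chain from $\xi$ to $\eta$ stays at bounded distance from the hyperbolic geodesic $\xi\eta$. Parametrize this geodesic by arc length towards $\eta$, and let $\tau_i$ be the mean position of the projections of the vertices of $F_i$.

The levels form a uniform quasi-geodesic, so there is a fixed $j_0$ with $\tau_{i+2j_0+1}\ge\tau_i+1$. The running averages then obey

$$
p_i=\frac1{2j_0+1}\sum_{|j|\le j_0}\tau_{i+j},\qquad p_{i+1}-p_i\ge\frac1{2j_0+1}. \tag{A.5}
$$

Let $B_i$ be the disc containing $\eta$ that is cut out by the plane orthogonal to the geodesic at $p_i$. Then $B_{i+1}\Subset B_i$, with a uniform margin in the visual metric seen from $F_i$. Reversal replaces $B_i$ by $B_i^*$.

Suppose two chains share the state centred at $F_i$. Their geodesics stay within bounded distance of each other, on both sides of $F_i$, for a length that grows with $L$. Near $F_i$ the geodesics therefore become uniformly close as $L\to\infty$, and so do the two discs $B_i$.

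For large $L$, it follows that no state equals its own reverse. Also, $\gamma\sigma\in\{\sigma,\bar\sigma\}$ forces $\gamma=1$, because $\gamma$ would preserve a finite subset of the torsion-free group $\Gamma$. So $\Gamma\times\mathbb Z_2$ acts freely on states.

Choose one state $\sigma$ in each orbit and one chain that realizes it, and let $B_\sigma$ be the disc at its central level. Extend this by $B_{\gamma\sigma}=\gamma B_\sigma$ and $B_{\bar\sigma}=B_\sigma^*$. For large $L$ the ambiguity in these choices is small compared with the margin, so

$$
B_{\sigma'}\Subset B_\sigma\qquad\text{for every step }\sigma\to\sigma'. \tag{A.6}
$$

The oriented edges of $\tilde G_k$ are the states and the steps, and reversal gives the opposite orientation. We identify an oriented edge with its initial half-edge. A state carries the disc $B_\sigma$. A step $\sigma\to\sigma'$ carries the intermediate disc whose plane bisects the common perpendicular of the planes of $B_\sigma$ and $B_{\sigma'}$.

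At the head of each state $\sigma$, place a vertex from which all steps out of $\sigma$ leave. Allow only the turns from $\sigma$ into one of these steps. By (A.6) this is a track, and its routes are the bi-infinite paths of states.

If more than two steps leave a vertex, replace it equivariantly by a binary tree of switches. Give the inner edges successively smaller copies of $B_\sigma$ that still contain the closures of all the outgoing discs. This does not change the routes, and gives the track used in Section 4.3.

## Appendix B: Ghost-Free Tracks Require a Handlebody

Suppose a track has $\nu(\gamma)=1$ for all $\gamma\ne1$. We may assume $\Gamma$ is not cyclic.

Choose equivariantly a point $x_a$ on the plane over $\partial B_a$. Along a route, consecutive points are at bounded distance, while the planes are nested with separation bounded below. Routes are therefore uniform quasi-geodesics. Their endpoints lie in the space $\Lambda^{(2)}$ of ordered pairs of distinct limit points.

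**Every pair is joined by a route.** Only finitely many $x_a$ lie in a bounded region, so the set of endpoint pairs is closed. It contains the fixed-point pairs of all $\gamma\ne1$, which are dense. Hence it is all of $\Lambda^{(2)}$.

The geodesic flow on the geodesics with both ends in $\Lambda$ is topologically transitive [14]. So some such geodesic accumulates in forward time, modulo $\Gamma$, on all of them. A route with its endpoints, projected to $G$, eventually stays in one class $\mathcal S$ of mutually reachable half-edges. Taking limits of its translates shows that every pair in $\Lambda^{(2)}$ is joined by a route lying over $\mathcal S$.

**That route is unique.** Let $(a_i)$ and $(a'_j)$ be routes over $\mathcal S$ with the same endpoints. Choose $j(i)$ so that $x_{a_i}$ and $x_{a'_{j(i)}}$ are at bounded distance. The pairs $(a_i,a'_{j(i)})$ fall into finitely many $\Gamma$-orbits. So there are indices $i<i'$, with $i$ and $i'-i$ both arbitrarily large, whose pairs are related by some $\gamma$.

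Repeating the two intervening segments periodically gives two routes that $\gamma$ shifts forward. They coincide, since $\nu(\gamma)=1$. On this common route the two segments are long and start a bounded number of steps apart, so they overlap. The original routes thus share half-edges arbitrarily far in the future. The same argument applies in the past.

If the routes were different, there would be two different finite routes from some half-edge $a$ to some half-edge $b$. By the definition of $\mathcal S$, both can be continued by one and the same finite route to a translate $\gamma'a$. Repeating periodically gives $\nu(\gamma')\ge2$, a contradiction.

**The group is free.** The routes over $\mathcal S$ through a given half-edge form a compact zero-dimensional space. The endpoint map is continuous and injective on it, so its image is also compact and zero-dimensional. Countably many such images cover $\Lambda^{(2)}$. By the countable sum theorem of dimension theory, $\Lambda^{(2)}$ is zero-dimensional, and hence so is $\Lambda$.

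A torsion-free hyperbolic group with totally disconnected boundary is free [17, 19]. A free convex cocompact Kleinian group is a Schottky group [20]. Therefore $M$ is a handlebody.

## References

[1] V. Gayari and C. Krishnan, *Wilson Towers as Local Bulk Fields*, arXiv:2607.21397.

[2] A. Castro, I. Coman, J. R. Fliss and C. Zukowski, *Coupling Fields to 3D Quantum Gravity via Chern–Simons Theory*, Phys. Rev. Lett. 131 (2023) 171602.

[3] C. Krishnan, *Quantum Gravity from Gluing Consistency: AdS/CFT to Spin-Foams*, arXiv:2610.03652.

[4] S. Giombi, A. Maloney and X. Yin, *One-loop Partition Functions of 3D Gravity*, arXiv:0804.1773.

[5] R. Bourne, J. R. Fliss and B. Knighton, *A spool for every quotient: One-loop partition functions in AdS$_3$ gravity*, arXiv:2507.05364.

[6] A. Bhatta, P. Raman and N. V. Suryanarayana, arXiv:1602.02962; M. Besken, A. Hegde, E. Hijano and P. Kraus, arXiv:1603.07317.

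[7] F. Costantino and J. Marché, arXiv:1103.5644; L. Freidel and J. Hnybida, arXiv:1201.3613.

[8] B. Chen and J.-q. Wu, *One loop partition function in AdS$_3$/CFT$_2$*, arXiv:1509.02062.

[9] A. Belin, C. A. Keller and I. G. Zadeh, *Genus two partition functions and Rényi entropies of large $c$ conformal field theories*, arXiv:1704.08250.

[10] X. Dong, S. Maguire, A. Maloney and H. Maxfield, *Phase transitions in 3D gravity and fractal dimension*, arXiv:1802.07275.

[11] A. Manning, Bull. London Math. Soc. 3 (1971) 215; R. Bowen, Amer. J. Math. 95 (1973) 429.

[12] D. Ruelle, Invent. Math. 34 (1976) 231; D. Fried, Ann. Sci. École Norm. Sup. 19 (1986) 491; S. J. Patterson and P. A. Perry, Duke Math. J. 106 (2001) 321.

[13] J. W. Cannon, *The combinatorial structure of cocompact discrete hyperbolic groups*, Geom. Dedicata 16 (1984) 123.

[14] T. Roblin, *Ergodicité et équidistribution en courbure négative*, Mém. Soc. Math. France 95 (2003); D. Sullivan, Publ. Math. IHÉS 50 (1979) 171.

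[15] A. F. Beardon, *Inequalities for certain Fuchsian groups*, Acta Math. 127 (1971) 221.

[16] M. Cho, S. Collier and X. Yin, *Recursive Representations of Arbitrary Virasoro Conformal Blocks*, arXiv:1703.09805.

[17] É. Ghys and P. de la Harpe (eds.), *Sur les groupes hyperboliques d'après Mikhael Gromov*, Birkhäuser (1990).

[18] R. Bourne, J. R. Fliss and B. Knighton, *What's the Matter with 3D Gravity?*, arXiv:2607.01319.

[19] J. Stallings, *On torsion-free groups with infinitely many ends*, Ann. Math. 88 (1968) 312.

[20] B. Maskit, *A characterization of Schottky groups*, J. Analyse Math. 19 (1967) 227.
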